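\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lin}{span}
\DeclareMathOperator{\NA}{NA}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Norm attaining operators of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
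We show that an infinite-dimensional real Banach space $X$ admits norm attaining operators of infinite rank into every infinite-dimensional Banach space, unless it resembles $c_0$ in two respects: its unit sphere contains a ball of a finite-codimensional affine subspace, and each of its separable subspaces has a $C^\infty$ bump function depending locally on finitely many coordinates. In particular, such operators exist if $X$ is strictly convex, and they exist for every equivalent norm if $X$ is not Asplund or not $c_0$-saturated. No linear or conical structure in the set of norm attaining functionals is needed. The main tool is a variational argument of Bishop-Phelps type for the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

By the Bishop-Phelps theorem \cite{BP}, the functionals which attain their norm are dense in the dual of any Banach space. The corresponding theory for operators begins with Lindenstrauss \cite{Lin}. Here a bounded linear operator $A\colon X\longrightarrow Y$ is \emph{norm attaining} if $\|Ax\|=\|A\|$ for some unit vector $x$. Such operators are dense when $X$ is reflexive \cite{Lin} or, more generally, has the Radon-Nikod\'ym property \cite{Bou}. They can also be very scarce: a norm attaining operator from $c_0$ into a strictly convex space has finite rank. This argument of Lindenstrauss was extended to subspaces of $c_0$ by Mart\'in \cite{M1}, who used it to find compact operators outside the closure of the norm attaining ones.

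One is thus led to ask which ranks occur at all. Kadets, L\'opez, Mart\'in and Werner \cite[Theorem~2.9 and Corollary~2.10]{KLMW} proved that there are norm attaining operators of rank two from $X$ into every space of dimension at least two, provided that the norm attaining functionals on $X$ contain a non-trivial cone. They obtained higher ranks from linear subspaces of such functionals \cite[Proposition~2.5]{KLMW}. Later, Mart\'in \cite{M2} constructed a strictly convex renorming of $c_0$ with no such cone, and asked whether it admits a norm attaining operator onto $\ell_2^2$. The purpose of this paper is to reach infinite rank without any assumption on the set of norm attaining functionals. We show that the only obstruction is a flatness of the kind exhibited by $c_0$.

The paper is organized as follows. Section~\ref{sec:existence} presents the main result, Theorem~\ref{thm:main}, and its consequences. It applies to every infinite-dimensional space which is strictly convex (Mart\'in's space, for example), is not Asplund, or does not contain $c_0$.

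Section~\ref{sec:heat} contains the inductive step. We let a family of non-negative affine functions on the unit ball evolve by the heat equation until one of them vanishes at a point of the ball. Its space derivatives then supply the remaining coordinates of a norm attaining operator. The estimates do not depend on the number of space variables, so infinitely many variables can be added, one at a time.

In Section~\ref{sec:bump} we show that if this induction cannot be made to converge, then it produces bump functions depending locally on finitely many coordinates. This completes the proof. Section~\ref{sec:question} describes what is still missing for a full isomorphic characterization.

Let us fix the notation. All spaces are real and all subspaces are closed. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\NA_1(X)$ for the set of norm attaining functionals in $S_{X^*}$. Following \cite[Section~4]{KLMW}, a \emph{mate} of $f\in S_{X^*}$ is a non-zero $h\in X^*$ such that $f(y)^2+h(y)^2\le1$ for all $y\in B_X$. A \emph{flat disc} with center $x$ is a set $x+rB_Z\subset S_X$, where $r>0$ and $Z$ is a subspace of finite codimension. A function $b$ \emph{depends locally on finitely many coordinates} (is \emph{LFC}) if each point has a neighborhood on which $b$ is a function of finitely many continuous linear functionals. For norms this is required only away from the origin. A \emph{bump} is a non-zero function with bounded support.

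\section{Existence of norm attaining operators of infinite rank}\label{sec:existence}

We say that $X$ has the \emph{infinite rank property} if it admits a norm attaining operator of infinite rank into every infinite-dimensional Banach space.

\begin{problem}
Which Banach spaces have the infinite rank property?
\end{problem}

As for finite rank \cite[Remark~2.2]{KLMW}, rotations reduce the problem to Hilbert space valued operators, and hence to mates.

\begin{remark}\label{rem:mates}
{\slshape If some $f\in\NA_1(X)$ has linearly independent mates $h_1,h_2,\dots$, then $X$ has the infinite rank property, and the operators can be chosen nuclear.}

Indeed, $Ay=(f(y),2^{-1}h_1(y),2^{-2}h_2(y),\dots)$ defines a norm-one operator of infinite rank into $\ell_2$. It attains its norm at any $x\in S_X$ with $f(x)=1$. Given an infinite-dimensional $Y$, use a basic sequence to get an injective nuclear operator $J\colon\ell_2\longrightarrow Y$. Being compact, $J$ attains its norm at some $e\in S_{\ell_2}$. If $O$ is an orthogonal operator with $OAx=e$, then $JOA$ has infinite rank and attains its norm at $x$.
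\end{remark}

The known obstruction is the following; see \cite[Proposition~4]{Lin} and \cite[Lemma~2]{M1} for the argument.

\begin{result}\label{res:flat}
If every point of $S_X$ is the center of a flat disc, in particular if the norm of $X$ is LFC, then every norm attaining operator from $X$ into a strictly convex space has finite rank.
\end{result}

To see this, let $A$ attain its norm at $x$ and let $x+rB_Z\subset S_X$. Then $\|Ax\pm Av\|\le\|Ax\|$ for $v\in rB_Z$, so $A$ vanishes on $Z$.

Our main result goes in the converse direction.

\begin{theorem}\label{thm:main}
Let $X$ be an infinite-dimensional Banach space which satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $S_X$ contains no flat disc;
\item[(b)] some separable subspace of $X$ admits no $C^\infty$-smooth LFC bump.
\end{enumerate}
Then the functionals in $\NA_1(X)$ with infinitely many linearly independent mates are dense in $S_{X^*}$. Consequently, for every infinite-dimensional Banach space $Y$ there is a norm attaining nuclear operator of infinite rank from $X$ into $Y$.
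\end{theorem}

We postpone the proof and first draw some conclusions. Condition (b) is isomorphic. Moreover, an infinite-dimensional space with an LFC bump is Asplund and \emph{$c_0$-saturated}, that is, each of its infinite-dimensional subspaces contains a copy of $c_0$ (see \cite{Joh}, which builds on \cite{PWZ,FZ}). Since a space is Asplund as soon as all its separable subspaces are, we obtain the following.

\begin{corollary}\label{cor:iso}
If an infinite-dimensional Banach space is not Asplund or is not $c_0$-saturated, then it has the infinite rank property in every equivalent norm.
\end{corollary}

Together with Result~\ref{res:flat}, this gives two characterizations.

\begin{corollary}
\begin{enumerate}
\item[(a)] A Banach space $X$ contains no copy of $c_0$ if and only if every infinite-dimensional space isomorphic to a subspace of $X$ has the infinite rank property.
\item[(b)] For an infinite compact metric space $K$, the space $C(K)$ has the infinite rank property in every equivalent norm if and only if $K$ is uncountable.
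\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Corollary~\ref{cor:iso} and the failure of the property for $c_0$. If $K$ is uncountable, then $C(K)$ is not Asplund. If $K=\{t_n\colon n\in\N\}$, then $\sup_n(1+\frac1n)|x(t_n)|$ is an equivalent norm. It is strictly larger than $\|x\|_\infty$ for $x\neq0$, so near such an $x$ only finitely many terms matter. Hence it is LFC.
\end{proof}

\begin{examples}
{\slshape The following spaces, when infinite-dimensional, have the infinite rank property:
\begin{enumerate}
\item[(a)] all strictly convex spaces;
\item[(b)] all weakly sequentially complete spaces;
\item[(c)] all spaces isomorphic to a dual space.
\end{enumerate}}
The spaces in (a) have no flat discs, and those in (b) do not contain $c_0$. A dual space containing $c_0$ contains $\ell_\infty$, so it is not Asplund. Item (a) includes Read's space (see \cite{Read,KLM}) and Mart\'in's space \cite{M2}. In the latter, the norm attaining functionals meet each plane of the dual in at most two lines.
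\end{examples}

\section{Obtaining mates from the heat equation}\label{sec:heat}

Mates will arise through the following observation.

\begin{lemma}\label{lem:quadratic}
Let $x\in B_X$ and $C>0$, and let $g_0,g_1,\dots$ be a finite or infinite linearly independent sequence in $X^*$ such that
\begin{equation}\label{eq:quadratic}
g_0(x-y)\ge0\quad\text{and}\quad g_i(x-y)^2\le C\,g_0(x-y)\qquad(y\in B_X,\ i\ge1).
\end{equation}
Then $f=g_0/\|g_0\|\in\NA_1(X)$, and suitable multiples of the linearly independent functionals $h_i=g_i-g_i(x)f$, $i\ge1$, are mates of $f$.
\end{lemma}

\begin{proof}
Clearly $f(x)=1$. Since $h_i(y)=g_i(y-x)+g_i(x)(1-f(y))$, there is $C_i>0$ with $h_i(y)^2\le C_i(1-f(y))$ on $B_X$. Applying this to $\pm y$ gives $h_i(y)^2\le C_i(1-|f(y)|)\le C_i(1-f(y)^2)$.
\end{proof}

We need some standard facts on the heat equation. Let $\T=\R/2\pi\mathbb Z$, $d\ge0$ and $\Omega=\R\times\T^d$, where $\T^0$ is a point of mass one. We write $\omega=(s,t)\in\Omega$, call $s$ the \emph{time}, and put $\partial_i=\partial/\partial t_i$. The heat semigroup on $\T^d$ is
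$$
P_sw(t)=\mathbb E\,w(t+\sqrt{2s}\,\xi),
$$
where $\xi$ is a standard Gaussian vector. Its kernel $p_s$ is smooth and strictly positive, and $\|\partial_i^jp_s\|_1\le\sqrt{j!}\,(2s)^{-j/2}$.

Put $k(s,t)=e^{-s}p_s(t)$ for $s>0$ and $k(s,t)=0$ for $s\le0$. This probability density on $\Omega$ is the fundamental solution of $L=\partial_s-\Delta+1$. As $k$ and $\partial_ik$ are integrable, the functions $k*\sigma$ and $\partial_i(k*\sigma)$ with $\|\sigma\|_\infty\le1$ are uniformly bounded and equicontinuous. Their values at time $s$ depend only on the values of $\sigma$ at earlier times. Writing $\one_I$ for the indicator function of $I\times\T^d$, we have, for $\tau>0$,
\begin{equation}\label{eq:semigroup}
\bigl(k*(\sigma\one_{(-\infty,T)})\bigr)(T+\tau,\cdot)=e^{-\tau}P_\tau\bigl[(k*\sigma)(T,\cdot)\bigr].
\end{equation}
If $\sigma$ vanishes before time $s-\tau$, then
\begin{equation}\label{eq:short}
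|(k*\sigma)(s,t)|\le\tau\|\sigma\|_\infty,\qquad|\partial_i(k*\sigma)(s,t)|\le\sqrt{2\tau}\,\|\sigma\|_\infty .
\end{equation}

A \emph{source} is an affine map $H\colon X\longrightarrow L_\infty(\Omega)$ with $\|H\|:=\sup_{y\in B_X}\|H(y)\|_\infty<\infty$. Its \emph{potential} is $F_H(\omega,y)=(k*H(y))(\omega)$. We call $H$ \emph{positive up to $T$} if $F_H(s,t,y)\ge0$ for all $s\le T$, $t\in\T^d$ and $y\in B_X$. The values of such a source from time $T$ on play no role, and we take them to be zero unless they are specified.

\begin{definition}
Let $H$ be a source on $\R\times\T^d$ which is positive up to $0$, and let $x\in B_X$ satisfy $F_H(0,x)=0$, where $0$ is the origin of $\Omega$. Then $\partial_iF_H(0,x)=0$, so there are $g_0,\dots,g_d\in X^*$ with
$$
F_H(0,y)=g_0(x-y),\qquad\partial_iF_H(0,y)=g_i(x-y)\quad(1\le i\le d).
$$
If these functionals are linearly independent, we call $(H,x)$ a \emph{state of order $d$} and put $Z_H=\bigcap_{i=0}^d\ker g_i$.
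\end{definition}

Fix a free ultrafilter $\mathcal U$ on $\N$, and define the \emph{rate} of $H$ by
$$
\rho_H(y)=-\lim_{n,\mathcal U}\,n\,\bigl(k*(H(y)\one_{[-1/n,0)})\bigr)(0).
$$
This is a continuous affine function of $y$. By \eqref{eq:semigroup}, $\rho_H(x)\ge0$ for every state $(H,x)$.

The goal of this section is the next result. It says that the order of a state can be raised unless $x$ is the center of a sufficiently large flat disc, and that the displacement of $x$ is paid for by a decrease of the rate.

\begin{proposition}\label{prop:lift}
For $d\ge0$ and $0<\eps\le\frac12$ there is $r=r(d,\eps)>0$ with the following property. Let $(H,x)$ be a state of order $d$ such that
$$
\|H\|\le6,\qquad\rho_H(x)\le\tfrac12,\qquad x+rB_{Z_H}\not\subset B_X .
$$
Then for every $\beta>0$ there is a state $(H',x')$ of order $d+1$, with functionals $g_0',\dots,g_{d+1}'$, such that $\|g_i'-g_i\|\le\beta$ for $0\le i\le d$ and
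$$
\|H'\|\le\max\{\|H\|+\eps,5\},\qquad\rho_{H'}(x')+\|x'-x\|\le\rho_H(x)+\eps .
$$
\end{proposition}

The proof requires three lemmas. The first is a parabolic analogue of Glaeser's inequality for non-negative $C^2$ functions \cite{Gla}. It shows that every state satisfies \eqref{eq:quadratic}, with a constant independent of its order.

\begin{lemma}\label{lem:glaeser}
If $H$ is positive up to $0$ and $\|H\|\le M$, then
$$
\bigl(\partial_iF_H(0,y)\bigr)^2\le288\,M\,F_H(0,y)\qquad(y\in B_X,\ 1\le i\le d).
$$
\end{lemma}

\begin{proof}
Fix $y$ and $\tau>0$. Let $w=F_H(-\tau,\cdot,y)\ge0$ and $v=e^{-\tau}P_\tau w$. Gaussian integration by parts gives
$$
\mu_j:=(2\tau)^{j/2}\partial_i^jv(0)=e^{-\tau}\,\mathbb E\bigl[w(\sqrt{2\tau}\,\xi)\,\mathrm{He}_j(\xi_i)\bigr],
$$
where $\mathrm{He}_0=1$, $\mathrm{He}_1(z)=z$ and $\mathrm{He}_4(z)=z^4-6z^2+3$. Since $|z|\le\frac12(z^2+1)\le\mathrm{He}_4(z)+9$ and $w\ge0$, we have $|\mu_1|\le\mu_4+9\mu_0$. By \eqref{eq:semigroup},
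$$
|\mu_4|\le(2\tau)^2M\int_\tau^\infty\sqrt{24}\,(2s)^{-2}\,ds\le5M\tau .
$$
By \eqref{eq:short}, $\mu_0\le F_H(0,y)+M\tau$ and $|\sqrt{2\tau}\,\partial_iF_H(0,y)-\mu_1|\le2M\tau$. Therefore
$$
\sqrt{2\tau}\,|\partial_iF_H(0,y)|\le9F_H(0,y)+16M\tau ,
$$
and it remains to optimize in $\tau$.
\end{proof}

Next we explain how positive sources are continued in time. A \emph{control} on an interval $I$ is a pair $(x,K)$ of bounded Borel maps on $I\times\T^d$, where $K$ is real-valued and $x$ takes values in $B_X\cap E$ for some finite-dimensional $E\subset X$.

Let $\Phi$ be the set of linear operators $\varphi\colon X\longrightarrow L_\infty(\Omega)$ of norm at most one. It is convex, and compact for pointwise weak-$*$ convergence. Given a map $z=\sum_{j=1}^na_jy_j$, with $y_j\in X$ and bounded Borel functions $a_j$, put $\varphi[z]=\sum_ja_j\varphi(y_j)$. On a finite-dimensional $E$, the operator $\varphi$ is given by a measurable map into $B_{E^*}$. Hence $\varphi[z]$ is well defined and $|\varphi[z]|\le\|z\|$ almost everywhere. Approximating $z$ by simple functions and using the Hahn-Banach theorem, we get
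\begin{equation}\label{eq:dual}
\max_{\varphi\in\Phi}\int m\,\varphi[z]=\int m\,\|z\|\qquad(0\le m\in L_1(\Omega)).
\end{equation}

Let $H$ be positive up to $T$. A \emph{continuation of $H$ from $T$ to $U$ by the control $(x,K)$} is a source $H'$ which is positive up to $U$, equals $H$ before time $T$, and satisfies
\begin{equation}\label{eq:cont}
H'(y)=\varphi[y-x]-K\quad\text{on }[T,U)\times\T^d
\end{equation}
for some $\varphi\in\Phi$. The admissible $\varphi$ form a compact set which decreases as $U$ increases, and potentials are continuous. So there is a largest $T'\in[T,U]$ to which $H$ can be continued. If $T'<U$, then any continuation to $T'$ is \emph{blocked at $T'$} by the control, meaning that it cannot be continued by this control to any later time.

\begin{lemma}\label{lem:step}
Let $H$ be positive up to $T$ and blocked at $T$ by a continuous control $(x,K)$ on $[T,U]$, where $U>T$, and let $\eps>0$. Then there are $0<c<\eps$, times $T<T'<U'<\min\{U,T+\eps\}$, and a control $(x',K')$ on $[T,U']$, continuous on $[T',U']\times\T^d$, such that
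\begin{equation}\label{eq:K}
K'=\max\bigl\{K-\|x'-x\|-F_H(T,t,x')+\eps,\ -2\bigr\}
\end{equation}
and $H+c$ has a continuation from $T$ to $T'$ by $(x',K')$ which is blocked at $T'$ by $(x',K')$.
\end{lemma}

\begin{proof}
We may take $\theta=U-T$ as small as we wish; in particular, $\theta<\min\{1,\eps\}$. For $\omega=(s,t)$ with $T<s\le U$, let
$$
G(\omega,y)=e^{-(s-T)}P_{s-T}[F_H(T,\cdot,y)](t),
$$
which is non-negative for $y\in B_X$. The source given by \eqref{eq:cont} has the potential
$$
F^\varphi(\omega,y)=G(\omega,y)+\int_{[T,U)\times\T^d}k(\omega-\cdot)\,\bigl(\varphi[y-x]-K\bigr),
$$
a continuous affine function of $\varphi\in\Phi$. For each $\varphi$ it is negative at some $(\omega,y)$ with $y\in B_X$. By compactness, finitely many pairs $(\omega_j,y_j)$, $\omega_j=(s_j,t_j)$, suffice. Separating the compact convex set $\{(F^\varphi(\omega_j,y_j))_j\colon\varphi\in\Phi\}$ from the positive orthant, and discarding some indices, we find $\lambda_j>0$ with
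$$
\max_{\varphi\in\Phi}\sum\nolimits_j\lambda_jF^\varphi(\omega_j,y_j)<0 .
$$
Let $V=\max_js_j$. On $[T,V)\times\T^d$ define
$$
m(\omega)=\sum\nolimits_j\lambda_jk(\omega_j-\omega)>0,\qquad x'(\omega)=\frac1{m(\omega)}\sum\nolimits_j\lambda_jk(\omega_j-\omega)\,y_j .
$$
With integrals taken over this set, \eqref{eq:dual} yields
\begin{equation}\label{eq:a}
a:=\sum\nolimits_j\lambda_jG(\omega_j,y_j)<\int m\,\bigl(K-\|x'-x\|\bigr).
\end{equation}

The functions $w_j=F_H(T,\cdot,y_j)$ are bounded and Lipschitz, with constants depending only on $\|H\|$ and $d$. Hence $P_sw_j(t_j)\le G(\omega_j,y_j)+C\sqrt\theta$ for $0<s\le\theta$, where $C$ depends only on $\|H\|$ and $d$. As $\int m=\sum_j\lambda_j\int_0^{s_j-T}e^{-s}\,ds$, we obtain
\begin{align*}
\int m\,F_H(T,t,x')&=\sum\nolimits_j\lambda_j\int_0^{s_j-T}e^{-s}P_sw_j(t_j)\,ds\\
&\le\theta a+C\sqrt\theta\int m\le\bigl(\theta\sup|K|+C\sqrt\theta\bigr)\int m\le\eps\int m,
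\end{align*}
provided $\theta$ was chosen small enough. Define $K'$ by \eqref{eq:K}. Then \eqref{eq:a} gives $a<\int mK'$, and we choose $0<c<\eps$ with $a+c\sum_j\lambda_j<\int mK'$.

For every $\varphi$ we have $\sum_j\lambda_jk(\omega_j-\cdot)\varphi[y_j-x']=0$. Thus a continuation $H'$ of $H+c$ to $V$ by $(x',K')$ would satisfy
$$
0\le\sum\nolimits_j\lambda_jF_{H'}(\omega_j,y_j)\le a+c\sum\nolimits_j\lambda_j-\int mK'<0 ,
$$
which is absurd. On the other hand, the potential of $H+c$ is at least $c$ on $B_X$ at time $T$, so $\varphi=0$ gives a continuation for a short time. The largest time $T'$ of continuation therefore lies in $(T,V)$. Finally, choose $U'\in(T',V)$ so that no $s_j$ lies in $(T',U']$. Then $x'$ and $K'$ are continuous on $[T',U']\times\T^d$.
\end{proof}

Iterating this lemma produces an exact zero of the potential at a point of $B_X$. Displacements are charged to a quantity which is bounded below, as in the proofs of the Bishop-Phelps theorem and of Ekeland's principle \cite{Eke}. The use of a derivative as that quantity is reminiscent of Preiss's method \cite{Pre}.

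\begin{lemma}\label{lem:contact}
Let $H$ be positive up to $T_*$, and let $x_0\in B_X$, $0\le K_0\le1$ and $0<\eps\le1$. Suppose that $H$ cannot be continued from $T_*$ to some $U>T_*$ by the constant control $(x_0,K_0)$. Then there are a source $H'$, a point $\omega^*=(T,t^*)$ with $T_*<T<U$, and $x'\in B_X$ such that
\begin{enumerate}
\item[(i)] $H'$ is positive up to $T$ and $F_{H'}(\omega^*,x')=0$;
\item[(ii)] $H'=H+c$ before time $T_*$, where $0\le c\le\eps$, and $|H'(y)|\le5$ on $[T_*,T)\times\T^d$ for $y\in B_X$;
\item[(iii)] $-H'(x')\le K_0+2\eps-\|x'-x_0\|$ at almost all points with $s<T$ in some neighborhood of $\omega^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continue $H$ by $(x_0,K_0)$ for as long as possible. This gives a source $H_0$ which is blocked at some $T_0\in[T_*,U)$. Put $U_0=U$, $\eps_n=2^{-n-1}\eps$ and $\delta_n=\sum_{i\ge n}\eps_i$. Applying Lemma~\ref{lem:step} with $\eps_0,\eps_1,\dots$ in turn, we obtain constants $0<c_n<\eps_n$, controls $(x_n,K_n)$, sources $H_n$, and intervals $[T_n,U_n]$ shrinking to a common interior point $T$. The source $H_{n+1}$ continues $H_n+c_n$ from $T_n$ to $T_{n+1}$ by $(x_{n+1},K_{n+1})$. Also, $-2\le K_{n+1}\le K_n+\eps_n$ on $[T_n,U_{n+1}]\times\T^d$.

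Define $H'=H_n+\sum_{i\ge n}c_i$ before time $T_n$. These definitions are consistent. The source $H'$ satisfies (ii), since $|K_n|\le2$, and it is positive up to $T$ by continuity of its potential.

There is $\omega_n\in[T_n,U_n]\times\T^d$ with $K_n(\omega_n)>0$, for otherwise $\varphi=0$ would continue $H_n$. Let $\omega^*=(T,t^*)$ be a cluster point of $(\omega_n)$. For $j\le n$ we have $K_j(\omega_n)\ge-\delta_j$, so $K_j(\omega^*)\ge-\delta_j>-2$ by continuity. The truncation in \eqref{eq:K} is therefore inactive at $\omega^*$. With $z_n=x_n(\omega^*)$, this means that
$$
\|z_{n+1}-z_n\|+F_{H_n}(T_n,t^*,z_{n+1})=K_n(\omega^*)-K_{n+1}(\omega^*)+\eps_n .
$$
Both terms on the left are non-negative, so they are summable. Thus $z_n$ converges to some $x'\in B_X$, and $F_{H_n}(T_n,t^*,z_{n+1})\to0$. This proves (i). Moreover, $K_n(\omega^*)$ converges to some $K_\infty$ with
$$
0\le K_\infty\le K_0+\eps-\|x'-x_0\| .
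$$

To prove (iii), put $R_n=K_n+\|x'-x_n\|$. By \eqref{eq:K} and the triangle inequality, $R_{n+1}\le\max\{R_n+\eps_n,0\}$ on $[T_n,U_{n+1}]\times\T^d$. By \eqref{eq:cont}, $-H'(x')\le R_{n+1}$ on $[T_n,T_{n+1})\times\T^d$. Hence, for every $j$,
$$
-H'(x')\le\max\{R_j,0\}+\delta_j\quad\text{almost everywhere on }[T_j,T)\times\T^d .
$$
Since $R_j$ is continuous at $\omega^*$ and $R_j(\omega^*)\to K_\infty$, a large $j$ gives (iii).
\end{proof}

We now have all the ingredients for the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Put $D=3d+18$, $\alpha=\eps/(D+5)$ and $r=(\alpha/200)^2$. Write $F=F_H$, $Z=Z_H$ and $\rho=\rho_H(x)$.

$\bullet$ \emph{Step 1: a new direction.} The set
$$
\Lambda=\{w\in X^{**}\colon\|x+w\|\le1,\ w(g_0)=0\}
$$
is convex, weak-$*$ compact and contains $0$. By Lemma~\ref{lem:glaeser} and Goldstine's theorem, its elements annihilate $\Lin\{g_0,\dots,g_d\}=Z^\perp$. By hypothesis some $v\in rB_Z$ is not in $\Lambda$, so there is $g\in X^*$ with $0\le\max_\Lambda g<g(v)$. Normalize $g$ so that $\|g|_Z\|=1$, and replace it by a norm preserving extension of $g|_Z$. The latter change does not affect its values on $\Lambda$. Now
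$$
\|g\|=\dist(g,Z^\perp)=1\qquad\text{and}\qquad\max\nolimits_\Lambda g<r .
$$
By weak-$*$ compactness there is $\delta>0$ such that the affine function $b(y)=r+g(x-y)$ satisfies
\begin{equation}\label{eq:b}
b(y)\ge0\quad\text{whenever }y\in B_X\text{ and }g_0(x-y)\le\delta .
\end{equation}
Note also that $|b|\le3$ on $B_X$.

$\bullet$ \emph{Step 2: a new variable.} By the definition of the rate, there are arbitrarily small $\tau>0$ with
\begin{equation}\label{eq:tau}
-\bigl(k*(H(x)\one_{[-\tau,0)})\bigr)(0)\le(\rho+\alpha)\tau .
\end{equation}
Take such a $\tau\le3r$, so that $\tau\le\alpha$, and choose $N\in\N$ with $3r\le\tau N^2\le12r$. Regard $H$ as a source on $\R\times\T^{d+1}$ which does not depend on the last variable, called $u$. For $s\le0$ put
$$
q(s,t,u)=(1-e^s)+\sum_{i=1}^d(1-\cos t_i)+(1-\cos u),\qquad\psi(u)=\frac{2+\sin Nu}{N^2}.
$$
At these times, the source $\widetilde H(y)=H(y)+\alpha\bigl(Lq+b(y)L\psi\bigr)$ has the potential
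$$
\widetilde F=F+\alpha(q+b\psi).
$$
As $|Lq|\le3(d+2)$ and $|L\psi|\le4$, we have $\|\widetilde H-H\|\le D\alpha$.

We claim that if $\tau$ is small enough, and hence $N$ is large enough, then
\begin{equation}\label{eq:coercive}
\widetilde F\ge\tfrac12\alpha q\qquad(s\le0,\ y\in B_X).
\end{equation}
Choose a neighborhood of the origin in $\R\times\T^d$ on which $F(s,t,y)\ge g_0(x-y)-\delta/2$ for all $y\in B_X$. When $(s,t)$ lies outside it, $q$ is bounded below by a positive constant. When $(s,t)$ lies inside it, \eqref{eq:b} shows that $b(y)\ge0$ or $F(s,t,y)\ge\delta/2$. Since $F\ge0$ and $|b\psi|\le9/N^2$, the claim follows.

$\bullet$ \emph{Step 3: a new zero.} Let $K_0=\rho+(D+3)\alpha\le1$. Suppose that $\widetilde H$ could be continued from $-\tau$ to $0$ by the constant control $(x,K_0)$. We have $\widetilde F(0,x)=2\alpha r/N^2\le\frac23\alpha\tau$. So, by \eqref{eq:tau}, the potential of the continuation at $(0,x)$ would be at most
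$$
\tfrac23\alpha\tau+(\rho+\alpha+D\alpha)\tau-K_0(1-e^{-\tau})\le\tau\bigl(\tau-\tfrac43\alpha\bigr)<0 ,
$$
a contradiction. Hence Lemma~\ref{lem:contact} applies to $\widetilde H$, with $T_*=-\tau$, $U=0$, and $\tau$ in place of $\eps$. It provides $H'$, $x'$ and $\omega^*=(T,t^*,u^*)$, where $-\tau<T<0$ and $|u^*|\le\pi$.

The source $H'-\widetilde H-c$ vanishes before time $-\tau$, and its norm is at most $13$. By \eqref{eq:short}, at the point $\omega^*$ and for all $y\in B_X$,
\begin{equation}\label{eq:close}
|F_{H'}-\widetilde F|\le14\tau,\qquad|\partial_iF_{H'}-\partial_i\widetilde F|\le19\sqrt\tau\quad(1\le i\le d+1).
\end{equation}
Taking $y=x'$ and using \eqref{eq:coercive}, we get $q(\omega^*)\le28\tau/\alpha$. Thus $\omega^*\to0$ as $\tau\to0$. Since $1-\cos u\ge u^2/5$ on $[-\pi,\pi]$, we also get $(Nu^*)^2\le1680\,r/\alpha$.

$\bullet$ \emph{Step 4: the new state.} Translate $H'$ so that $\omega^*$ becomes the origin, and let $g_0',\dots,g_{d+1}'$ be the associated functionals. The norm of the linear part of an affine function is at most the supremum of the modulus of that function on $B_X$. So \eqref{eq:close} and equicontinuity show that $g_i'\to g_i$ as $\tau\to0$, for $0\le i\le d$. Furthermore, $\partial_u\widetilde F=\alpha\sin u+\alpha N^{-1}b\cos Nu$, whence
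$$
\Bigl\|\frac N\alpha g_{d+1}'-g\Bigr\|\le\frac{(Nu^*)^2}2+\frac{19N\sqrt\tau}\alpha\le\frac{840\,r+66\sqrt r}\alpha<\frac12 .
$$
Thus $\frac N\alpha g_{d+1}'$ has norm at most $\frac32$ and distance at least $\frac12$ from $\Lin\{g_0,\dots,g_d\}$. For small $\tau$ it follows that $g_0',\dots,g_{d+1}'$ are linearly independent, and that $\|g_i'-g_i\|\le\beta$ for $i\le d$.

Part (ii) of Lemma~\ref{lem:contact} gives $\|H'\|\le\max\{\|H\|+D\alpha+\tau,5\}\le\max\{\|H\|+\eps,5\}$. Finally, the kernels $nk\one_{(0,1/n]}$ concentrate at the origin and their masses tend to $1$. So part (iii) gives
\[
\rho_{H'}(x')+\|x'-x\|\le K_0+2\tau\le\rho+\eps .\qedhere
\]
\end{proof}

\section{Flat discs and bump functions}\label{sec:bump}

When Proposition~\ref{prop:lift} does not apply, the point of the state can be moved inside a flat disc. The next result deals with the case in which such moves never converge.

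\begin{proposition}\label{prop:bump}
Let $W$ be a separable infinite-dimensional Banach space, and let $\mathcal T$ be a tree of finite sequences in $W$ whose root is the empty sequence. Suppose that each node $a$ has a radius $r_a>0$ and a finite-codimensional subspace $Z_a\subset W$ such that its immediate successors are the sequences $(a,v)$ with $v\in r_aS_{Z_a}$. Assume that
\begin{enumerate}
\item[(i)] $\|v_1+\dots+v_n\|\le3$ for every $(v_1,\dots,v_n)\in\mathcal T$;
\item[(ii)] $\sum_nv_n$ diverges along every infinite branch of $\mathcal T$.
\end{enumerate}
Then $W$ admits a $C^\infty$-smooth LFC bump.
\end{proposition}

\begin{proof}
We will cover the complement of a ball by a locally finite family of sets, each determined by finitely many functionals.

$\bullet$ \emph{Step 1: a countable subtree.} For a node $a$ of length $n$, take a locally finite open cover of $W$ by sets of diameter less than $2^{-n}/3$. Assigning to each member an almost nearest point of $r_aS_{Z_a}$, we obtain a map $\pi_a\colon W\longrightarrow r_aS_{Z_a}$ which locally takes finitely many values and satisfies
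$$
\|\pi_a(w)-w\|\le\dist(w,r_aS_{Z_a})+2^{-n}.
$$
Its range is countable, as $W$ is separable. From now on we use only the countably many nodes obtained from the root by steps of the form $a\mapsto(a,\pi_a(w))$.

$\bullet$ \emph{Step 2: approximating a vector from finitely many coordinates.} Let $\{0\}=E_0\subset E_1\subset\cdots$ be finite-dimensional subspaces with dense union. Put $|w|=\sum_{n\ge0}2^{-n}\dist(w,E_n)$; this is an equivalent norm of the classical Kadec type (cf.\ \cite[Chapter~II]{DGZ}). Choose a sequence $(w_i^*)$ in $B_{W^*}$ which contains a spanning set of each $Z_a^\perp$ and, for each $n$, a set whose pointwise supremum is $\dist(\cdot,E_n)$.

Let $\mathcal P_l$ be the partition of $W$ into the non-empty \emph{cells} obtained by prescribing, for each $i\le l$, which of the intervals $3^{-l}[m-\frac12,m+\frac12)$, $m\in\mathbb Z$, contains $w_i^*(w)$. Thus $\mathcal P_0=\{W\}$ and $\mathcal P_{l+1}$ refines $\mathcal P_l$. A bounded set meets only finitely many cells of $\mathcal P_l$, and $0$ is an interior point of its cell. In each $Q\in\mathcal P_l$ select a point which minimizes $|\cdot|$ on $Q$ up to $2^{-l}$, selecting $0$ if $0\in Q$. Let $\Gamma_l(w)$ be the point selected in the cell of $w$. Then
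\begin{equation}\label{eq:Gamma}
x_j\to w\ \text{ and }\ l_j\to\infty\quad\Longrightarrow\quad\Gamma_{l_j}(x_j)\to w .
\end{equation}
Indeed, put $z_j=\Gamma_{l_j}(x_j)$. We have $w_i^*(z_j)\to w_i^*(w)$ for all $i$, so $\liminf_j\dist(z_j,E_n)\ge\dist(w,E_n)$ for all $n$. Since $\limsup_j|z_j|\le|w|$, it follows that $\dist(z_j,E_n)\to\dist(w,E_n)$ for all $n$. Hence $(z_j)$ is relatively compact, and its only cluster point is $w$.

For each node $a$ of length $n$, fix $l(a)$ such that $\dist(w-w',Z_a)\le2^{-n}$ whenever $w$ and $w'$ lie in the same cell of $\mathcal P_{l(a)}$.

$\bullet$ \emph{Step 3: a walk in the tree.} Given $w\in W$, write $w_l=\Gamma_l(w)$. The walk of $w$ enters the root at stage $0$, with anchor $y_0=w_0=0$. Suppose that after stage $l-1$ it is at a node $a$ of length $n$, with anchor $y_n$. At stage $l$ it obeys the first applicable rule:
\begin{enumerate}
\item if $\|w_l-w_{l-1}\|>2^{-n}$, or if $l\le l(a)$ and $\|w_l-y_n\|>2^{-n}$, it \emph{stops};
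\item if $\|w_l-y_n\|\ge r_a$, it enters $(a,v_{n+1})$, where $v_{n+1}=\pi_a(w_l-y_n)$, with anchor $y_{n+1}=w_l$;
\item otherwise it stays at $a$.
\end{enumerate}
When rule (2) is used, we have $r_a\le\|y_{n+1}-y_n\|\le r_a+2^{-n}$. We also have $\dist(y_{n+1}-y_n,Z_a)\le2\cdot2^{-n}$. This is because the displacement from $y_n$ up to stage $l(a)$, if any, has norm at most $2^{-n}$, while all $w_l$ with $l\ge l(a)$ lie in one cell of $\mathcal P_{l(a)}$. So $y_{n+1}-y_n$ is within $5\cdot2^{-n}$ of $r_aS_{Z_a}$, and
\begin{equation}\label{eq:shadow}
\|v_{n+1}-(y_{n+1}-y_n)\|\le6\cdot2^{-n}.
\end{equation}
By (i), all anchors have norm at most $15$ and all radii are at most $6$. If the walk never stops, then $\|w_l\|\le21$ for all $l$, and so $\|w\|\le21$ by \eqref{eq:Gamma}.

The walk up to stage $l$ depends only on the cell of $w$ in $\mathcal P_l$. Let $\mathcal D_l$ consist of those cells of $\mathcal P_l$ whose walk stops at stage $l$, and let $\mathcal D=\bigcup_l\mathcal D_l$. This family covers $\{w\colon\|w\|>21\}$. The walk of $0$ never stops, so no member of $\mathcal D$ has $0$ in its closure.

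$\bullet$ \emph{Step 4: $\mathcal D$ is locally finite.} Otherwise there is a convergent sequence $x_j\to w$ whose walks stop at stages $l_j\to\infty$. We construct an infinite branch by passing repeatedly to subsequences.

Suppose that all these walks enter the same node $a$ of length $n$, with anchors $y_n^j$ converging to some $y_n$. This holds for the root. For large $j$ the walk cannot stop at $a$, since $l_j>l(a)$ and $\Gamma_{l_j}(x_j)-\Gamma_{l_j-1}(x_j)\to0$ by \eqref{eq:Gamma}. So it enters a successor of $a$ at some stage $m_j\ge n+1$. Along a subsequence, either $m_j\to\infty$, or both $m_j$ and the cell of $x_j$ in $\mathcal P_{m_j}$ are constant. In either case the anchors $y_{n+1}^j=\Gamma_{m_j}(x_j)$ converge to some $y_{n+1}$. As $\pi_a$ locally takes finitely many values, we may also assume that the successor does not depend on $j$.

We obtain an infinite branch $(v_n)$ and vectors $y_n$ satisfying \eqref{eq:shadow}. Each $y_n$ is a limit of vectors $\Gamma_m(x_j)$ with $m\ge n$ and $j\to\infty$. Hence $y_n\to w$ by \eqref{eq:Gamma}. But then $\sum_nv_n$ converges, contrary to (ii).

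$\bullet$ \emph{Step 5: the bump.} A cell $Q\in\mathcal D_l$ is the preimage of a subset of the finite-dimensional space $W/\bigcap_{i\le l}\ker w_i^*$. So there is a $C^\infty$ function $\theta_Q$, factoring through this quotient, which vanishes on $Q$ and equals $1$ both at $0$ and outside the $2^{-l}$-neighborhood of $Q$. These neighborhoods still form a locally finite family, by Step~4 and because bounded sets meet finitely many cells of each $\mathcal P_l$. Therefore $\prod_{Q\in\mathcal D}\theta_Q$ is $C^\infty$-smooth and LFC. It equals $1$ at the origin and vanishes outside $21B_W$.
\end{proof}

It only remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the density assertion fails. By the Bishop-Phelps theorem, there are $f\in\NA_1(X)$ and $0<\eta\le\frac12$ such that no element of $\NA_1(X)$ within distance $2\eta$ of $f$ has infinitely many linearly independent mates. We show that both (a) and (b) fail.

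Put $\eps_d=2^{-d-1}\eta$ and $r_d=r(d,\eps_d)$. Take $x_0\in S_X$ with $f(x_0)=1$. The source $H(y)=f(x_0-y)$, constant in time, and the point $x_0$ form a state of order $0$, with $\|H\|=2$ and $\rho_H(x_0)=0$. Starting from it, we allow two operations on a state $(H,x)$ of order $d$.
\begin{itemize}
\item A \emph{slide} replaces $x$ by $x+v\in B_X$, where $v\in Z_H$ and the linear part of $\rho_H$ vanishes at $v$. This changes neither the functionals $g_i$ nor the rate at the point.
\item A \emph{lift} is allowed if $x+r_dB_{Z_H}\not\subset B_X$. It applies Proposition~\ref{prop:lift} with $\eps=\eps_d$ and $\beta=\eps_d\min\{1,\gamma_d\}$, where for $n\le d$ we write
$$
\gamma_n=\min\Bigl\{\Bigl\|\sum\nolimits_{i=0}^na_ig_i\Bigr\|\colon\sum\nolimits_{i=0}^n|a_i|=1\Bigr\}>0 .
$$
\end{itemize}
By induction, each state of order $d$ so obtained satisfies $\|H\|\le5+\sum_{i<d}\eps_i$ and $\rho_H(x)\le\sum_{i<d}\eps_i$. So the proposition is indeed applicable. Since the rates are non-negative, the displacements of the point caused by all the lifts in a sequence of operations have total length at most $\eta$.

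\emph{Claim. If a sequence of operations contains infinitely many lifts, then the points of its states do not converge.}

Suppose that they converge to $x$. For each $i$ the successive functionals $g_i$ converge as well, and the limit of the $g_0$ is within $\eta$ of $f$. For $n\le d$ we have $\gamma_d\le\gamma_n$, so a lift of a state of order $d$ decreases $\gamma_n$ by at most $\eps_d\gamma_n$. As $\prod_d(1-\eps_d)>0$, the limit functionals are linearly independent. By Lemma~\ref{lem:glaeser} they satisfy \eqref{eq:quadratic} at $x$, with $C=288\cdot6$. Now Lemma~\ref{lem:quadratic} contradicts the choice of $f$ and $\eta$. This proves the claim.

In particular, one cannot perform infinitely many consecutive lifts. So from any state obtained above, finitely many lifts lead to a state with $x+r_dB_{Z_H}\subset B_X$, which we call \emph{flat}. The functional $g_0$ is equal to $\|g_0\|>0$ on this set, so the set is a flat disc. Thus (a) fails.

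Now let $W$ be a separable subspace of $X$. We may assume that it is infinite-dimensional. We build a tree as in Proposition~\ref{prop:bump}, with a flat state attached to each node. For the root, lift the initial state until it is flat. If the node $a$ carries the flat state $(H,x)$ of order $d$, let $r_a=r_d$, and let $Z_a$ be the intersection of $W\cap Z_H$ with the kernel of the linear part of $\rho_H$. For $v\in r_aS_{Z_a}$, the state at $(a,v)$ is obtained by sliding by $v$ and then lifting until the state is flat.

The point at the node $(v_1,\dots,v_n)$ lies in $B_X$ and is within $\eta$ of $x_0+v_1+\dots+v_n$. This gives condition (i). Suppose that $\sum_nv_n$ converges along an infinite branch. Then the points of the states converge, because the displacements caused by lifts are summable. Also $\|v_n\|\to0$, so the orders of the states are unbounded and there are infinitely many lifts. This contradicts the claim, and so (ii) holds. By Proposition~\ref{prop:bump}, $W$ has a $C^\infty$-smooth LFC bump. Thus (b) fails too.

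The last assertion of the theorem follows from Remark~\ref{rem:mates}.
\end{proof}

\begin{remark}
Conditions (a) and (b) are needed only for convergence. In any infinite-dimensional $X$, repeated slides by the same vector turn a flat state into one that can be lifted, so there are states of every order. Lemmas~\ref{lem:quadratic} and~\ref{lem:glaeser}, with the rotation argument of Remark~\ref{rem:mates}, then give norm attaining operators of rank $n$ into every space of dimension at least $n$. Hence the existence statement \cite[Corollary~2.10]{KLMW} holds without the cone also for the spaces not covered by Theorem~\ref{thm:main}. Unlike \cite[Theorem~2.9]{KLMW}, our construction does not prescribe the kernel.
\end{remark}

\section{A question about polyhedral spaces}\label{sec:question}

A Banach space is \emph{polyhedral} if the unit balls of its finite-dimensional subspaces are polytopes. By results of Fonf \cite{Fonf} and H\'ajek \cite{Haj}, a separable space is isomorphic to a polyhedral space if and only if it has an equivalent $C^\infty$-smooth LFC norm. For a separable infinite-dimensional $X$, consider the following statements:
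\begin{enumerate}
\item[(1)] $X$ has an equivalent $C^\infty$-smooth LFC norm;
\item[(2)] $X$ fails the infinite rank property in some equivalent norm;
\item[(3)] $X$ has a $C^\infty$-smooth LFC bump.
\end{enumerate}
Result~\ref{res:flat} gives (1)$\Rightarrow$(2), and Theorem~\ref{thm:main} gives (2)$\Rightarrow$(3). We have not reversed either implication. So our theorem falls short of an isomorphic characterization of (2) by the difference between a norm and a bump. The difficulty is that a lift changes the supporting functional, and the new face of $B_X$ need not lie in the old one. For this reason we have not been able to extract a convex body from the tree of Section~\ref{sec:bump}.

\begin{problem}
Let $X$ be a separable Banach space such that every norm attaining operator from $X$ into $\ell_2$ has finite rank. Is $X$ isomorphic to a polyhedral space?
\end{problem}

\begin{thebibliography}{99}

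\bibitem{BP} E.~Bishop and R.~R.~Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. \textbf{67} (1961), 97--98.

\bibitem{Bou} J.~Bourgain, \emph{On dentability and the Bishop-Phelps property}, Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem{DGZ} R.~Deville, G.~Godefroy, and V.~Zizler, \emph{Smoothness and Renormings in Banach Spaces}, Longman, Harlow, 1993.

\bibitem{Eke} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem{FZ} M.~Fabian and V.~Zizler, \emph{A note on bump functions that locally depend on finitely many coordinates}, Bull. Austral. Math. Soc. \textbf{56} (1997), 447--451.

\bibitem{Fonf} V.~P.~Fonf, \emph{Three characterizations of polyhedral Banach spaces}, Ukrainian Math. J. \textbf{42} (1990), 1145--1148.

\bibitem{Gla} G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier \textbf{13} (1963), 203--210.

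\bibitem{Haj} P.~H\'ajek, \emph{Smooth norms that depend locally on finitely many coordinates}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3817--3821.

\bibitem{Joh} M.~Johanis, \emph{Locally flat Banach spaces}, Czechoslovak Math. J. \textbf{59} (2009), 273--284.

\bibitem{KLM} V.~Kadets, G.~L\'opez, and M.~Mart\'in, \emph{Some geometric properties of Read's space}, J. Funct. Anal. \textbf{274} (2018), 889--899.

\bibitem{KLMW} V.~Kadets, G.~L\'opez, M.~Mart\'in, and D.~Werner, \emph{Norm attaining operators of finite rank}, in: The Mathematical Legacy of Victor Lomonosov, De Gruyter, Berlin, 2020. Numbering as in arXiv:1905.08272.

\bibitem{Lin} J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{M1} M.~Mart\'in, \emph{Norm-attaining compact operators}, J. Funct. Anal. \textbf{267} (2014), 1585--1592.

\bibitem{M2} M.~Mart\'in, \emph{A Banach space whose set of norm-attaining functionals is algebraically trivial}, arXiv:2406.07273.

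\bibitem{PWZ} J.~Pechanec, J.~H.~M.~Whitfield, and V.~Zizler, \emph{Norms locally dependent on finitely many coordinates}, An. Acad. Brasil. Ci\^enc. \textbf{53} (1981), 415--417.

\bibitem{Pre} D.~Preiss, \emph{Differentiability of Lipschitz functions on Banach spaces}, J. Funct. Anal. \textbf{91} (1990), 312--345.

\bibitem{Read} C.~J.~Read, \emph{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504.

\end{thebibliography}

\end{document}
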